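\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Gmp}[1]{{\mathbb G_m^{\wedge #1}}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\KGL}{\mathrm{KGL}}
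\newcommand{\ko}{\mathrm{ko}}
\newcommand{\tko}{\widetilde{\mathrm{ko}}}
\newcommand{\kw}{\mathrm{kw}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\HW}{\mathrm{HW}}
\newcommand{\HZ}{\mathrm H\Z}
\newcommand{\HZW}{\mathrm H_W\Z}
\newcommand{\HtZ}{\mathrm H\tilde\Z}
\newcommand{\uK}{\underline K}
\newcommand{\LL}{\mathrm L}
\newcommand{\Ls}{\mathrm L^{\mathrm s}}
\newcommand{\Lgs}{\mathrm L^{\mathrm{gs}}}
\newcommand{\Qs}{\mathcal Q^{\mathrm s}}
\newcommand{\on}{\text{ on }}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\title{Base change for connective Witt theory over arbitrary schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
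We prove that connective Witt theory and very effective hermitian $K$-theory are stable under every base change of quasi-compact quasi-separated schemes, whether or not $2$ is invertible.
For Witt cohomology, Witt motivic cohomology, Witt $K$-theory and Milnor--Witt motivic cohomology this turns out to be false.
We determine the schemes over which these four spectra are stable under all base changes.
We also determine the morphisms of Dedekind schemes which preserve them; the answer depends on the parity of the ramification indices above $2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $S$ be a quasi-compact quasi-separated scheme.
Calm\`es, Harpaz and Nardin \cite{CHN} have constructed a hermitian $K$-theory spectrum $\KO_S\in\SH(S)$, which is stable under base change and is the usual one if $1/2\in S$.
Using the homotopy $t$-structures on $\SH(S)$ and $\SH(S)^\eff$ and the effective cover $f_0$, one defines
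\[ \KW_S=\KO_S[\eta^{-1}],\qquad \kw_S=\tau_{\ge0}\KW_S,\qquad \ko_S=\tau^\eff_{\ge0}f_0\KO_S, \]
as well as
\begin{equation}\label{eq:four}
\HW_S=\tau_{\le0}\kw_S,\qquad \HZW_S=f_0\HW_S,\qquad \uK^W_S=\tau_{\le0}\HZW_S,\qquad \HtZ_S=\tau^\eff_{\le0}\1_S.
\end{equation}
For each of these spectra $E$ and each morphism $f:T\to S$ there is a base change map $f^*E_S\to E_T$.
Bachmann \cite[Theorem 1.1]{Bac22} proved that for $\kw$ and the spectra \eqref{eq:four} this map is an equivalence if $S$ and $T$ are Dedekind schemes on which $2$ is invertible.
Our first result removes both hypotheses for $\kw$, and also treats $\ko$.

\begin{theorem}[see Theorems \ref{thm:kw} and \ref{thm:ko}]\label{thm:A}
The spectra $\kw$ and $\ko$ are stable under base change along every morphism of quasi-compact quasi-separated schemes.
So are the slice filtrations of $\KO$, $\KW$, $\ko$ and $\kw$.
\end{theorem}

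For the other four spectra some hypothesis at the prime $2$ is necessary, and we find the precise one.

\begin{theorem}[see Theorem \ref{thm:universal}]\label{thm:B}
Let $E$ be one of the spectra \eqref{eq:four}.
The map $f^*E_S\to E_T$ is an equivalence for all $f:T\to S$ if and only if the vanishing locus of $2$ is open in $S$.
In particular $E$ is stable under base change among all $\F_2$-schemes.
\end{theorem}

Among Dedekind schemes we can decide the question for each individual morphism.

\begin{theorem}[see Theorem \ref{thm:dedekind}]\label{thm:C}
Let $E$ be one of the spectra \eqref{eq:four} and $f:D'\to D$ a morphism of Dedekind schemes.
Then $f^*E_D\to E_{D'}$ is an equivalence if and only if the following holds.
\begin{itemize}
\item[$(*)$] Whenever $x\in D'$ and $\mathcal O_{D,f(x)}$ has mixed characteristic $(0,2)$, the map $\mathcal O_{D,f(x)}\to\mathcal O_{D',x}$ is an extension of discrete valuation rings with odd ramification index.
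\end{itemize}
\end{theorem}

For example, $\HtZ$ is preserved by base change from $\Z$ to $\Z[\sqrt[3]{2}]$, but not by base change to $\Z[\sqrt{-1}]$ or to $\F_2$.
Each of the four spectra over $\Z[1/2]$ nevertheless has an extension to $\Z$ whose pullbacks can be controlled; see \S\ref{subsec:models}.
For $\HW$ this extension is $\tau_{\le2}\kw$, whose formation commutes with all base changes.

\begin{remark}
The use of the cdh topology for extending Bachmann's theorem was proposed in \cite[Remark 1.3]{Bac22}.
Base change theorems for arbitrary $\Z[1/2]$-schemes, including those for $\HtZ$ and $\ko$, were obtained by Bachmann, Elmanto and Morrow \cite[\S10]{BEM}; for $\ko$ over Dedekind schemes see also \cite{Bac-veff}.
We claim nothing new when $2$ is invertible.
\end{remark}

\begin{remark}
Over Dedekind schemes with arbitrary residue characteristics, $\ko$ and $\kw$ have been studied by Kolderup, R\"ondigs and {\O}stv{\ae}r \cite{KRO}, and by R\"ondigs \cite{Ron}, who treats cellularity of $\kw$ and purity for $\1[\eta^{-1}]$.
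In particular the Wood sequence of Proposition \ref{prop:wood} is stated in \cite[\S4]{KRO} for essentially smooth schemes over Dedekind schemes.
The argument there uses that very effective covers commute with restriction to closed points.
By Theorem \ref{thm:C} this fails for some spectra, such as $\Sigma^{-1}\1$, so we do not rely on these results.
Theorem \ref{thm:A} shows that it does hold for $\KO$.
\end{remark}

\subsection*{Overview}
The starting point is that the value of $\KW$ on a valuation ring $V$ is the symmetric $\LL$-theory $\Ls(V)$, and that $\Ls_{-1}(V)=0$.
The first fact is proved by adapting the d\'evissage argument of \cite{CHN} to non-noetherian rings.
In mixed characteristic the cdh homotopy sheaves of $\KW$ are non-zero in degrees $0,1,2$ modulo $4$.
We show that the one remaining gap is enough for the cdh connective cover of $\KW$ to be a motivic spectrum.
For this we borrow from \cite{BEM} the method of reducing to valuation rings of rank $\le1$ by Milnor excision.
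Next, on valuation rings connective symmetric $\LL$-theory agrees with its genuine variant (for regular noetherian rings compare \cite{Sch}), and the latter is left Kan extended from smooth $\Z$-algebras.
As in \cite{BEM}, left Kan extension leads to stability under base change.

To handle effective covers we use in addition the base change theorem for $\HZ$ from \cite{BEM}, and Bertizzolo's theorem \cite{Ber} that Witt $K$-theory is effective in characteristic $2$.
The obstruction in Theorems \ref{thm:B} and \ref{thm:C} is visible in the de Rham invariant $\Ls_1(\Z_2)\simeq\Z/2$, which is killed by extensions with even ramification index.

\subsection*{Organization}
In \S\ref{sec:L} we study the $\LL$-theory of valuation rings, and in \S\ref{sec:cdh} the cdh connective cover of $\KW$.
The three theorems above are proved in \S\ref{sec:main}.
Two consequences are recorded in \S\ref{sec:app}.

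\subsection*{Notation and terminology}
Schemes are quasi-compact and quasi-separated.
Dedekind schemes are the regular noetherian ones of dimension $\le1$.
For $E\in\SH(S)$ and any $S$-scheme $X$ we put $E_n(X)=\map_{\SH(X)}(\1,\Gmp n\wedge E|_X)$, where $E|_X$ is the pullback.
The spectra $\Gmp n\wedge E$ are the \emph{twists} of $E$.
We call $E$ \emph{coeffective} if $f_0E=0$.
By definition of the $t$-structures, $E\in\SH(S)_{\le0}$ if and only if $E_n(X)$ is $0$-truncated for all $n$ and all smooth $X/S$; for $\SH(S)^\eff_{\le0}$ one only takes $n=0$.
We use the following facts throughout.
\begin{enumerate}
\item[(M1)] Over a base of finite dimension, being zero, connective, effective or very effective can be tested over the residue fields. Truncations and effective covers commute with pro-smooth base change \cite[Proposition B.3, Lemma B.1]{BH}.
\item[(M2)] Over a field $k$, the spectra $E_n(\kappa)$, for $\kappa$ the function field of a smooth $k$-variety, detect equivalences, connectivity and truncatedness \cite{Mor05}. If $k$ is perfect, the $E_0(\kappa)$ do the same for $\SH(k)^\eff$ \cite[Proposition 4]{Bac17}.
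\item[(M3)] Over every scheme, $\HZ=s_0\1\simeq s_0\KGL$ is pulled back from $\Z$, and $\HZ_0=R\Gamma_\cdh(-,\Z)$. The weight $n$ motivic complex modulo $2$ is $L_\cdh\tau^{\le n}R\Gamma_{\text{\'et}}(-,\mu_2^{\otimes n})$ on $\Z[1/2]$-schemes and $R\Gamma_\cdh(-,\Omega^n_{\log})[-n]$ on $\F_2$-schemes, multiplicatively in $n$ \cite[Theorem 1.1 and \S1.2]{BEM}.
\end{enumerate}

\section{\texorpdfstring{$\LL$}{L}-theory of valuation rings}\label{sec:L}
\subsection{}
We equip perfect complexes with the Poincar\'e structure $\Qs(M)=\map(M\otimes M,\mathcal O)^{hC_2}$.
We write $\Ls(Y)$ and $\Ls(Y\on Z)$ for the $\LL$-theory spectra of $\Perf(Y)$ and $\Perf_Z(Y)$, and $\Lgs(R)\to\Ls(R)$ for the genuine symmetric $\LL$-theory of a ring.
Both theories commute with filtered colimits of rings.
We need the following results.
\begin{enumerate}
\item[(L1)] $\LL$-theory takes Poincar\'e--Verdier sequences to fiber sequences \cite[\S4.4]{CDH2}.
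For a quasi-compact open $U=Y\setminus Z$, the sequence $\Perf_Z(Y)\to\Perf(Y)\to\Perf(U)$ is Poincar\'e--Verdier up to idempotent completion \cite{CHN}.
It is hence Poincar\'e--Verdier if $K_0(Y)\to K_0(U)$ is onto.
\item[(L2)] Suppose that $\mathcal C$ has a bounded $t$-structure and a duality exchanging $\mathcal C_{\ge0}$ and $\mathcal C_{\le0}$.
Then the odd symmetric $\LL$-groups of $\mathcal C$ vanish, and $\LL_{2n}$ is the Witt group of $(-1)^n$-symmetric forms in $\mathcal C^\heartsuit$ \cite[\S1.3]{CDH3}.
\item[(L3)] If $R$ is coherent of global dimension $\le d$, then $\Lgs_n(R)\to\Ls_n(R)$ is injective for $n\ge d-2$ and bijective for $n\ge d-1$ \cite[Corollary 1.3.9]{CDH3}.
\item[(L4)] Naturally in the scheme $X$ we have $\KW_0(X)\simeq|\mathbb L^{\mathrm s}(X\times\Delta^\bullet)|$.
Here $\mathbb L^{\mathrm s}$ is the Karoubi-localizing variant of $\Ls$, which agrees with $\Ls$ on schemes without negative $K$-groups.
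There are cofiber sequences $\KGL_{hC_2}\to\KO\to\KW$ and $\Gm\wedge\KO\xrightarrow{\eta}\KO\to\KGL$, the last map being the forgetful one, and an equivalence $\beta:\Sigma^4\KW\to\KW$ \cite[\S2.3, \S8]{CHN}.
\end{enumerate}

\subsection{}
Every valuation ring is the filtered union of its intersections with the finitely generated subfields of its fraction field.
These are countable valuation rings of finite rank.

Fix a valuation ring $V$ of finite rank.
Call a $V$-scheme \emph{admissible} if it has a finite open cover by spectra of localizations of smooth $V$-algebras.
The underlying space of such a scheme is noetherian of finite dimension, and its structure sheaf is coherent \cite[Theorem 7.3.3]{Gla}.
For a point $x$ with local ring $A$, lying over $\mathfrak p\subset V$, put $d(x)=\dim A/\mathfrak pA$ if $\mathfrak p=0$ and $d(x)=\dim A/\mathfrak pA+1$ otherwise.

\begin{lemma}\label{lem:local}
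A finitely presented $A$-module $M$ has projective dimension $\le d(x)$.
If $M$ is supported at $x$, then $\Ext^i_A(M,A)=0$ for $i\ne d(x)$.
\end{lemma}
\begin{proof}
We may assume that $\mathfrak p$ is the maximal ideal.
If $\mathfrak p=0$ then $A$ is regular noetherian and the result is standard, so let $\mathfrak p\ne0$.
Lift a regular system of parameters of $A/\mathfrak pA$ to $t_1,\dots,t_c\in A$.
By the fiberwise flatness criterion this is a regular sequence and $A'=A/(t_1,\dots,t_c)$ is $V$-flat.
As $\mathfrak p$ is a flat $V$-module, the residue field $A'\otimes^L_VV/\mathfrak p$ has flat dimension $\le c+1$ over $A$.
By coherence $M$ has a minimal resolution by finite free modules, which therefore has length $\le c+1$.

Choose $\varpi\in V$ generating an ideal with radical $\mathfrak p$.
Then $t_1,\dots,t_c,\varpi$ is a regular sequence.
If $M$ is supported at $x$, it is killed by powers of these elements, and so $\Ext^i_A(M,A)=0$ for $i\le c$.
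\end{proof}

Let $Y$ be admissible.
By the lemma, $\Perf(Y)$ has a bounded $t$-structure whose heart consists of all finitely presented sheaves.
Such sheaves extend from any open subscheme $U$, so $K_0(Y)\to K_0(U)$ is onto.
Thus (L1) provides localization sequences and Zariski descent for $\Ls$ on admissible schemes.
By Bass's definition of negative $K$-groups, it also follows that these vanish for smooth $V$-algebras.

The following extends \cite[Theorem 6.3.1]{CHN}, which treats regular noetherian schemes.

\begin{proposition}\label{prop:A1}
If $Y$ is admissible then $\Ls(Y)\simeq\Ls(\A^1_Y)$.
Consequently $\Ls(V)\simeq\KW_0(V)$ for every valuation ring $V$.
\end{proposition}
\begin{proof}
The second claim follows from the first by (L4) and passage to filtered colimits.

Put $N(Y)=\cof(\Ls(Y)\to\Ls(\A^1_Y))$.
This defines a sheaf on the finite dimensional noetherian space $Y$, whose stalks are the values of $N$ on the local rings.
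By induction on the dimension we may thus assume that $Y=\Spec A$ is local with closed point $x$, and that $N(Y\setminus x)=0$.
Let $p:\P^1_Y\to Y$ be the projection and $y$ the point at infinity of $\P^1_x$.
Put
\[ \mathcal A=\Perf_x(Y),\qquad\mathcal B=\Perf_{\P^1_x}(\P^1_Y),\qquad\mathcal C=\Perf_y(\P^1_Y). \]
By localization, $N(Y)$ is the cofiber of $\LL(\mathcal A)\to\Ls(\A^1_Y\on\A^1_x)$, that is, of $\LL(\mathcal A)\oplus\LL(\mathcal C)\to\LL(\mathcal B)$.

The functor $p^*$ identifies $\mathcal A$ with the kernel of $r=p_*(-\otimes\mathcal O(-1)):\mathcal B\to\mathcal A$, and $r$ has the fully faithful left adjoint $g=p^*(-)\otimes\mathcal O(1)$.
So $r$ is the Verdier quotient by $p^*\mathcal A$.
The quotient Poincar\'e structure is the left Kan extension of $\Qs$, namely
\[ \Qs(gM)\simeq\map(M\otimes M,p_*\mathcal O(-2))^{hC_2}\simeq\Sigma^{-1}\Qs(M). \]
Put $d=d(x)$, so that $d(y)=d+1$.
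After shifting, it remains to show that
\[ r:(\mathcal C,\Sigma^{d+1}\Qs)\to(\mathcal A,\Sigma^d\Qs) \]
is an equivalence on $\LL$-theory.
This functor is $t$-exact, and by Lemma \ref{lem:local} we can apply (L2) to both sides.

Let $u$ be the coordinate at infinity.
Then $\mathcal C^\heartsuit$ is the category of objects $M\in\mathcal A^\heartsuit$ with a nilpotent endomorphism $u$, and $r$ forgets $u$.
The duality of $\mathcal C^\heartsuit$ is $A[u]$-linear, and $r$ is faithful and duality preserving.
Hence a $\pm$-symmetric form in $\mathcal C^\heartsuit$ is the same as one in $\mathcal A^\heartsuit$ together with a self-adjoint nilpotent endomorphism $u$.
Setting $u=0$ gives a section of $r$ on Witt groups, and we need to see that it is onto.
Suppose that $u^n=0$ on $M$, where $n\ge2$.
Then $J=u^{n-1}M$ is contained in $J^\perp=\ker u^{n-1}$.
So $M$ is Witt equivalent to $J^\perp/J$, which is killed by $u^{n-1}$.
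We conclude by induction.
\end{proof}

\subsection{}
Now let $V$ be any valuation ring and $K$ its fraction field.

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item $\Ls_{2n}(V)\to\Ls_{2n}(K)$ is injective.
\item $\Ls_{4n-1}(V)=0$.
\item If $2$ is zero or a unit in $V$, then $\Ls_{4n+1}(V)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $V$ has finite rank, so that $\Spec K$ is open in $\Spec V$.
Let $\mathcal T\subset\Perf(V)$ consist of the torsion complexes.
There is a fiber sequence $\LL(\mathcal T)\to\Ls(V)\to\Ls(K)$.
We can apply (L2) to $\Perf(K)$, and to $\mathcal T$ with the duality $\map(-,V[1])$.
Thus $\Ls(K)$ has homotopy in even degrees and $\LL(\mathcal T)$ in odd degrees.
This proves (1).
It also shows that for $\epsilon=\pm1$ the group $\Ls_{4n-\epsilon}(V)$ is generated by non-degenerate $\epsilon$-symmetric linking forms $\lambda:M\otimes M\to K/V$ on finitely presented torsion modules.
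These are viewed as Poincar\'e objects via $K/V\to V[1]$.

The module $M$ is a finite sum of modules $V/a$.
Write $M=M'\oplus M''$, where $M'=(V/a)^r$ collects the summands for which $a$ has maximal valuation.
An endomorphism of $M'$ which factors through the dual of $M''$ has image in $\mathfrak m_VM'$.
Computing $\lambda^{-1}\lambda=\mathrm{id}$ in block form, we find that the map from $M'$ to its dual is split injective.
Both are free of rank $r$ over $V/a$, so $\lambda|_{M'}$ is non-degenerate and splits off orthogonally.
By induction we may assume that $M=(V/a)^r$.

Then $\lambda=a^{-1}\bar b$, with $\bar b$ an invertible $\epsilon$-symmetric matrix over $V/a$.
In the situations (2) and (3), either $\epsilon=1$ in $V$ or $2$ is a unit.
So $\bar b$ lifts to an $\epsilon$-symmetric matrix $b$ over $V$, which is invertible.
Put $P=V^r$.
The form $a^{-1}b:P\otimes P\to K$ is a null-homotopy of the restriction of our Poincar\'e form along $P\to M$.
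The induced map $aP=\fib(P\to M)\to\Hom(P,V)$ is given up to sign by $a^{-1}b$, so it is an isomorphism.
Thus $P\to M$ is a Lagrangian.
\end{proof}

\begin{lemma}\label{lem:gs}
We have $\tau_{\ge0}\Lgs(V)\simeq\tau_{\ge0}\Ls(V)$.
\end{lemma}
\begin{proof}
We may assume that $V$ is countable.
Every ideal is then a countable increasing union of principal ideals, and so has projective dimension $\le1$.
Hence $V$ has global dimension $\le2$, and by (L3) only surjectivity on $\pi_0$ remains to be shown.

Let $X\simeq DX$ be a Poincar\'e object of $(\Perf(V),\Qs)$.
Let $P$ be the quotient of $\pi_0X$ by its torsion, a finite free module, and put $X'=\fib(\tau_{\ge0}X\to P)$.
Then $DX'$ is $(-1)$-truncated.
Moreover $D(X/X')$ is connective, because finitely presented modules have projective dimension $\le1$.
It follows that the fiber of $X\simeq DX\to DX'$ is $\tau_{\ge0}X$.
The spectrum $\Qs(X')=\map(X',DX')^{hC_2}$ is $(-1)$-truncated, so the form vanishes on $X'$.
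Algebraic surgery along $X'\to X$ yields a cobordant Poincar\'e object on $\cof(X'\to\tau_{\ge0}X)=P$.
This is a unimodular symmetric bilinear form, and so lifts to $\Lgs_0(V)$.
\end{proof}

\section{The cdh connective cover of \texorpdfstring{$\KW$}{KW}}\label{sec:cdh}
\subsection{}
In this section a \emph{sheaf} is a cdh sheaf of spectra on schemes of finite type over $\Z$.
By noetherian approximation we extend it to a finitary cdh sheaf on all schemes.
We use the following results.
\begin{enumerate}
\item[(C1)] The stalks of a sheaf $F$ are its values on henselian valuation rings.
They detect equivalences, connectivity and truncatedness.
If $F$ is connective and $X$ has valuative dimension $\le d$, then $F(X)$ is $(-d)$-connective \cite[\S2.4]{EHIK1}.
If $F$ is $m$-truncated, then so is $F(X)$ for every $X$.
\item[(C2)] A truncated sheaf satisfies Milnor excision provided that it does so for the squares $V=V_{\mathfrak p}\times_{\kappa(\mathfrak p)}V/\mathfrak p$, where $V$ is a henselian valuation ring and $\mathfrak p$ a prime \cite[Theorem 3.3.4]{EHIK1}.
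All four corners of such a square are henselian valuation rings.
\item[(C3)] For $E\in\SH(\Z)$ the $E_n$ are $\A^1$-invariant finitary cdh sheaves, and they satisfy Milnor excision \cite{EHIK2}.
The functor $\iota:E\mapsto(E_n)_n$ from $\SH(\Z)$ to $\Gm$-spectra of $\A^1$-invariant sheaves is fully faithful.
It preserves colimits, twists, and suspension spectra of smooth schemes (Cisinski; see \cite{Kha}).
\end{enumerate}

\subsection{}
Let $F_n\to\KW_n\to G_n$ be the fiber sequence of sheaves in which $F_n$ is connective and $G_n$ is $(-1)$-truncated.
By $\eta$-periodicity it is independent of $n$ up to equivalence.
Proposition \ref{prop:A1} shows that on a henselian valuation ring $V$ it takes the form
\[ \tau_{\ge0}\Ls(V)\to\Ls(V)\to\tau_{<0}\Ls(V). \]
By Lemma \ref{lem:gap}(2), the sheaf $G_n$ is even $(-2)$-truncated.

\begin{proposition}\label{prop:loops}
Let $\Omega$ denote either $\Omega_{\A^1_+}$ or $\Omega_\Gm$.
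Then $\Omega F_n\to\Omega\KW_n$ is a connective cover.
\end{proposition}
\begin{proof}
The sheaf $\Omega G_n$ is $(-2)$-truncated, and $\Omega\KW_n\simeq\KW_0$.
We thus need to show, for every henselian valuation ring $V$, that $(\Omega F_n)(V)$ is connective.
Equivalently, the map
\begin{equation}\label{eq:compare}
G_0(V)\simeq\tau_{<0}(\Omega\KW_n)(V)\to(\Omega G_n)(V)
\end{equation}
should be an equivalence.
By continuity we may assume that $V$ has finite rank.

Suppose first that the rank is $\le1$, and let $K$ be the fraction field.
By (C1), $(\Omega F_n)(V)$ is $(-2)$-connective and $(\Omega F_n)(K)$ is $(-1)$-connective.
Since $(\Omega G_n)(V)$ is $(-2)$-truncated, the map $\pi_i(\Omega F_n)(V)\to\Ls_i(V)$ is injective for $i\ge-2$.
For $i=-1$ the target is zero.
For $i=-2$, Lemma \ref{lem:gap}(1) shows that $\pi_{-2}(\Omega F_n)(V)\to\Ls_{-2}(K)$ is injective.
But this map factors through $\pi_{-2}(\Omega F_n)(K)=0$.
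So $(\Omega F_n)(V)$ is connective.

Now consider a square as in (C2).
The sheaf $\KW_n$ takes it to a cartesian square in which $\pi_{-1}$ of each corner vanishes.
Such a square stays cartesian after applying $\tau_{<0}$.
Hence $G_n$ satisfies Milnor excision.
So does $\Omega G_n$, because Milnor squares are stable under flat base change.
If $V$ has rank $\ge2$, choose $\mathfrak p$ non-zero and non-maximal.
The other three corners then have smaller rank, and \eqref{eq:compare} is an equivalence by induction.
\end{proof}

It follows that the $F_n$ are $\A^1$-invariant and assemble into a $\Gm$-spectrum $F$ with a map to $\iota\KW$.

\begin{proposition}\label{prop:descend}
The spectrum $F$ lies in $\iota(\SH(\Z)_{\ge0})$.
\end{proposition}
\begin{proof}
For a ring $R$, let $GW(R)$ be the group completion of the groupoid of unimodular symmetric bilinear forms, and $K(R)$ the connective $K$-theory spectrum.
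By \cite{HS}, $GW(R)$ is the connective cover of the genuine symmetric Grothendieck--Witt spectrum.
The fundamental fiber sequence of \cite{CDH2} therefore gives a cofiber sequence
\[ K(R)_{hC_2}\to GW(R)\to\tau_{\ge0}\Lgs(R). \]
The functors $K$ and $GW$ are left Kan extended from smooth $\Z$-algebras \cite[Appendix A]{EHKSY}.
Hence so is $\tau_{\ge0}\Lgs$.

Let $P$ be the left Kan extension of $\tau_{\ge0}\Lgs$ from smooth affine $\Z$-schemes to all schemes of finite type.
Since we are extending a presheaf of connective spectra, $P$ lies in the closure under colimits of the presheaves $\Sigma^\infty_+X$, with $X$ smooth.
The map $\tau_{\ge0}\Lgs\to\KW_0$ induces $L_\cdh P\to F_0$, which is an equivalence on stalks by Lemma \ref{lem:gs}.
By (C3), the $\Gm$-suspension spectrum $\sigma^\infty F_n\simeq\sigma^\infty F_0$ thus lies in $\iota(\SH(\Z)_{\ge0})$.
The same follows for $F\simeq\colim_n\Gmp{-n}\wedge\sigma^\infty F_n$.
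\end{proof}

\section{Main results}\label{sec:main}
\subsection{}
\begin{theorem}\label{thm:kw}
The spectrum $\kw$ is stable under arbitrary base change.
For a henselian valuation ring $V$ we have $\kw_n(V)\simeq\tau_{\ge0}\Ls(V)$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:descend} there is a cofiber sequence $E\to\KW\to E'$ in $\SH(\Z)$, with $E$ connective, $E_n=F_n$ and $E'_n=G_n$.
Let $S$ be any scheme.
Then $E|_S$ is connective.
Moreover $E'|_S\in\SH(S)_{<0}$, because $G_n(X)$ is $(-1)$-truncated for all schemes $X$.
Hence $E|_S\simeq\tau_{\ge0}\KW_S$.
\end{proof}

\subsection{}\label{subsec:F2}
We collect some facts about the base $\F_2$.
For a field $\kappa$ of characteristic $2$, (L2) gives $\Ls_*(\kappa)=W(\kappa)[\alpha^{\pm1}]$, where $\alpha$ generates $\Ls_2(\F_2)$.
Thus over $\F_2$ we have $\HW=\kw/\alpha$, and the Postnikov layers of $\kw$ are the $\Sigma^{2n}\HW$ for $n\ge0$ (compare \cite[\S4]{Ron}).

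The unit map sends $\langle a\rangle\in\pi_0\1$ to the form $\langle a\rangle$.
Indeed, in the universal case $a=t\in\F_2[t^{\pm1}]$, the reduced part of $\pi_0\KW_0(\Gm)$ is $\Z/2$, generated by $\eta[t]$, and the form $\langle t\rangle-1$ is a non-zero element of it.
By Morel's computation of $\underline\pi_0\1$ \cite{Mor12}, $\HW$ is therefore the usual homotopy module $\underline W[\eta^{\pm1}]$.

It contains Witt $K$-theory as the submodule $\underline I^*$ of powers of the fundamental ideal (see \cite{Deg} for characteristic $2$).
We have $\underline I^*[\eta^{-1}]=\HW$, and $\underline I^*/\eta\simeq\uK^M/2\simeq\HZ/2$ by \cite{Kat,GL}.
So $\HW/\underline I^*$ is a colimit of extensions of negative twists of $\HZ/2$, and hence is coeffective.
Bertizzolo \cite[Theorem 4.1]{Ber} has shown that Witt $K$-theory is effective over perfect fields of characteristic $2$.
Consequently
\begin{equation}\label{eq:F2}
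\HZW\simeq\uK^W\simeq\underline I^*\quad\text{and}\quad s_0\HW\simeq\HZ/2\qquad\text{over }\F_2.
\end{equation}

\subsection{}
Let the base be $\Z$, $\Z[1/2]$ or a prime field.
For $C\in D(\Z)$ we have $\map(\HZ,\HZ\otimes C)\simeq\map(\1,\HZ\otimes C)\simeq C$.
So $C\mapsto\HZ\otimes C$ identifies $D(\Z)$ with the localizing subcategory generated by $\HZ$.
We call the objects of this subcategory \emph{constant}, and refer to $H_*C$ as their homology.
Write $\kgl=f_0\KGL$.

\begin{lemma}\label{lem:constant}
Over $\Z[1/2]$ and over $\F_2$ the spectrum $s_0\kw$ is constant.
Over $\F_2$ its homology is $\Z/2$ in even degrees $\ge0$, and zero otherwise.
\end{lemma}
\begin{proof}
Over $\Z[1/2]$, Bachmann constructs an effective spectrum $\ko^{\mathrm{fr}}\to\KO$ which restricts to $\ko$ over the residue fields and satisfies $\ko^{\mathrm{fr}}[\eta^{-1}]\simeq\kw$ \cite[Lemmas 3.11 and 4.3, Theorem 4.5]{Bac22}.
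The map $\ko^{\mathrm{fr}}/\eta\to\kgl$ is an equivalence, since $\kgl$ is stable under base change by (M3) and the claim holds over fields \cite{ARO}.
Hence $\kw/\ko^{\mathrm{fr}}$ is a colimit of extensions of twists of $\kgl$.
So $s_{-1}\kw\simeq s_{-1}(\kw/\ko^{\mathrm{fr}})$ is the twist of a constant spectrum, and we conclude by $\eta$-periodicity.

Over $\F_2$, put $M=s_0\kw$ and $C=\map(\HZ,M)\simeq M_0(\F_2)$.
By (M2), $\HZ\otimes C\to M$ is an equivalence if $M_0(\F_2)\simeq M_0(\kappa)$ for all function fields $\kappa$.
The analogous statement holds for $s_0\tau_{\le2n}\kw$, which by \eqref{eq:F2} is an extension of the $\Sigma^{2m}\HZ/2$ for $0\le m\le n$.
By (M2) the functors $f_0$ and $f_1$ preserve connectivity, and hence so does $s_0$.
Thus $s_0\tau_{>2n}\kw$ does not contribute in degrees $\le2n$.
Letting $n$ grow proves both claims.
\end{proof}

Put $\tko=\KO\times_\KW\kw\in\SH(\Z)$.

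\begin{theorem}\label{thm:ko}
Over every scheme we have $\ko\simeq f_0\tko$.
The spectrum $\ko$ and the slice filtrations of $\KO,\KW,\kw,\tko$ and $\ko$ are stable under arbitrary base change.
\end{theorem}
\begin{proof}
Let $\mathcal E\subset\SH(\Z)$ consist of those $E$ with $f^*f_0E\simeq f_0f^*E$ for all $f:S\to\Spec\Z$.
This is a localizing subcategory containing the effective spectra.
Write $i$ and $j$ for the inclusions of $\Spec\F_2$ and $\Spec\Z[1/2]$.
By (M3), negative twists of $\HZ$ are coeffective over every base.
The same holds for negative twists of $i_*\HZ$, since closed pushforward commutes with base change and preserves coeffective spectra.
Hence $\mathcal E$ contains all twists of $\HZ$, of $i_*\HZ$ and of $j_!\HZ=\fib(\HZ\to i_*\HZ)$.

Any spectrum is built from its effective cover and its negative slices by extensions and colimits.
So $\mathcal E$ contains all twists of $\KGL$.
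The functors $j_!$ and $i_*$ preserve effective spectra by (M1).
Thus Lemma \ref{lem:constant} shows that $\mathcal E$ contains $j_!j^*\kw$ and $i_*i^*\kw$, and hence $\kw$.
By (L4) it then contains all twists of $\kw$, $\KW\simeq\colim\Sigma^{-4n}\kw$, $\KO$ and $\tko$.
This proves the claim about the slice filtrations of these four spectra.

For a field $\kappa$, the spectrum $\tko_0(\kappa)$ is an extension of $\tau_{\ge0}\Ls(\kappa)$ by $K(\kappa)_{hC_2}$, and so is connective.
By (M1) and (M2), $f_0\tko$ is very effective over $\Z$, and hence over any $S$.
The cofiber of $f_0\tko_S\to f_0\KO_S$ is $f_0\tau_{<0}\KW_S\in\SH(S)^\eff_{<0}$.
Therefore $f_0\tko_S\simeq\ko_S$, and the remaining claims follow.
\end{proof}

\begin{proposition}\label{prop:wood}
Over every scheme we have $\ko/\eta\simeq\kgl$.
Over $\Z$ the spectrum $s_0\kw$ is constant.
\end{proposition}
\begin{proof}
We have $\tko/\eta\simeq\KGL$ and $\tko[\eta^{-1}]\simeq\kw$.
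Since $\Gm\wedge\ko=f_1(\Gm\wedge\tko)$, the fiber of $\ko/\eta\to\kgl$ is $s_0(\Gm\wedge\tko)$.
Over $\Z$ put
\[ Q_n=\cof(\eta^{n+1}:\Gm\wedge\tko\to\Gmp{-n}\wedge\tko),\qquad Q=\colim_nQ_n. \]
Then $s_0(\Gm\wedge\tko)$ is also the fiber of $s_0\kw\to s_0Q$.
We have $Q_n/Q_{n-1}\simeq\Gmp{-n}\wedge\KGL$, whose zero slice is $\Sigma^n\HZ$.
Hence $s_0Q\simeq\HZ\otimes C$, where $C$ is a chain complex with one free generator $c_n$ in each degree $n\ge0$.
Both claims thus follow if $s_0(\Gm\wedge\tko)=0$.
By Theorem \ref{thm:ko} and (M1) we may check this over prime fields.

In characteristic $\ne2$ it is the equivalence $\ko/\eta\simeq\kgl$ of \cite{ARO}.
In particular over $\Q$ we have $s_0Q_n\simeq\Gmp{-n}\wedge s_n\ko$.
For $n$ odd this is $\bigoplus_{0\le2m<n}\Sigma^{2m}\HZ/2$, again by \cite{ARO}.
So $H_*C$ is $\Z/2$ in even degrees $\ge0$, and zero otherwise.

Now work over $\F_2$.
By Lemma \ref{lem:constant} it suffices to show that $s_0\kw\to s_0Q$ is onto on homology in each degree $2n\ge0$.
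Since signs play no role, the complex $\F_2[-n]$ carries a Poincar\'e form for $\Sigma^{-2n}\Qs$.
This gives an element of $\pi_{4n,2n}\KO$ which maps to a generator of $\pi_{4n,2n}\KGL=\Z$.
It lifts to $\tko$, because $\pi_{2n}\tau_{<0}\Ls(\F_2)=0$.
We obtain a map $S^{2n}\to\Gmp{-2n}\wedge\tko$ whose image in $s_0Q_{2n}$ is represented by $\pm c_{2n}$.
So $c_{2n}$ is a cycle, and its class comes from $s_0\kw$.
\end{proof}

\subsection{}\label{subsec:models}
We now introduce substitutes over $\Z$ for the spectra \eqref{eq:four}.
Put $\HW^+=\kw/\beta$ and $\HZW^+=f_0\HW^+$.
By Theorem \ref{thm:kw} and Lemma \ref{lem:gap}(2), for a henselian valuation ring $V$ we have
\begin{equation}\label{eq:stalk}
\HW^+_n(V)\simeq\tau_{[0,2]}\Ls(V).
\end{equation}
It follows from (C1) that the pullback $\HW^+_S$ to any scheme is $\tau_{\le2}\kw_S$.
By Theorem \ref{thm:ko} the pullback $\HZW^+_S$ is $f_0\HW^+_S$.

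By Proposition \ref{prop:wood}, $s_0\HW^+$ is constant.
Its homology can be read off over $\F_2$, using \eqref{eq:F2}.
We find that
\begin{equation}\label{eq:slice}
s_0\HW^+\simeq\HZ/2\oplus\Sigma^2\HZ/2,
\end{equation}
where the unit generates the homology in degree zero.
Let $\rho:\HZW^+\to\HZ/2$ be the projection.
Over $\Z$, $\Z[1/2]$ or a prime field, it is the only map compatible with the units.

\begin{definition}
We put $\uK^+=\Gmp{-1}\wedge\fib(\rho)$ and $\HtZ^+=\HZ\times_{\HZ/2}\HZW^+$.
\end{definition}

\begin{lemma}\label{lem:models}
\begin{enumerate}
\item Over $\Z[1/2]$ we have $\HW^+\simeq\HW$ and $\uK^+\simeq\uK^W$.
Over $\F_2$ there are cofiber sequences
\[ \Sigma^2\HW\to\HW^+\to\HW\quad\text{and}\quad\Sigma^2\Gmp{-1}\wedge\uK^W\to\uK^+\to\uK^W. \]
\item Suppose that the fiber of $\HZW^+_S\to\HZW_S$ lies in $\SH(S)^\eff_{\ge1}$, as is the case over $\Z[1/2]$ and $\F_2$.
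Then $\uK^W_S\simeq\tau_{\le0}\uK^+_S$ and $\HtZ_S\simeq\HZ\times_{\HZ/2}\HZW_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Over $\Z[1/2]$, Bachmann shows that $\kw/\beta\simeq\HW$ and $\HZW\simeq\HZ/2\times_{\uK^W/\eta}\uK^W$ \cite[Lemmas 3.9 and 4.4, Corollary 4.11]{Bac22}.
Hence $\fib(\rho)\simeq\Gm\wedge\uK^W$.
Over $\F_2$ the first sequence comes from \S\ref{subsec:F2}.
By \eqref{eq:F2}, its effective cover is $\Sigma^2\uK^W\to\HZW^+\to\uK^W$.
The map $\rho$ is the composite with $\uK^W\to\uK^W/\eta$, which gives the second sequence.

(2) Since $f_1\HW^+\simeq\Gm\wedge\HZW^+$, \eqref{eq:slice} yields a map $\HZW^+\to\uK^+$ with fiber $\Sigma\Gmp{-1}\wedge\HZ/2\in\SH(\Z)_{\ge1}$.
Thus $\uK^+_S$, $\HZW^+_S$ and $\HZW_S$ have the same $0$-truncation.

The units define a map $\1\to\HtZ^+$.
Over a prime field, the weight zero homotopy sheaves of the target are $\Z\times_{\Z/2}\underline W=\underline{GW}$ in degree $0$, and zero in degree $1$ and in negative degrees.
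By Morel's theorem, (M1) and (M2), the fiber of $\1\to\HtZ^+$ therefore lies in $\SH(\Z)^\eff_{\ge1}$.
By (M3) we have $\HZ,\HZ/2\in\SH(S)^\eff_{\le0}$.
So $\rho$ factors through $\HZW_S$, and $\HZ\times_{\HZ/2}\HZW_S\in\SH(S)^\eff_{\le0}$.
The fiber of the map from $\1_S$ to this spectrum is an extension of two objects of $\SH(S)^\eff_{\ge1}$, whence the claim.
\end{proof}

\subsection{}
All our negative statements will be reduced to $\HW$ by the next lemma.

\begin{lemma}\label{lem:invert}
Let $E$ be one of the spectra \eqref{eq:four}.
Then $E_S[\eta^{-1}]\simeq\HW_S$, compatibly with the base change maps.
\end{lemma}
\begin{proof}
Inverting $\eta$ is a filtered colimit of non-positive twists.
So it is $t$-exact and preserves coeffective spectra.
A coeffective $\eta$-periodic spectrum is zero.
Hence the maps $\HW_S\leftarrow\HZW_S\to\uK^W_S$ become equivalences after inverting $\eta$.

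Similarly $\HtZ_S[\eta^{-1}]$ is $0$-truncated on smooth $S$-schemes in weight zero, and so in all weights.
It is therefore $\tau_{\le0}(\1_S[\eta^{-1}])$.
Finally, the fiber of $\1[\eta^{-1}]\to\kw$ lies in $\SH(\Z)_{\ge1}$.
Indeed over a prime field this map is an isomorphism on $\underline\pi_0$, and $\underline\pi_1\kw=0$.
By Theorem \ref{thm:kw} we get $\tau_{\le0}(\1_S[\eta^{-1}])\simeq\HW_S$.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $E$ be one of the spectra \eqref{eq:four}.
Then $E_S$ is stable under all base changes if and only if the vanishing locus of $2$ is open in $S$.
\end{theorem}
\begin{proof}
Suppose that the locus is open.
Then $S$ is the disjoint union of a $\Z[1/2]$-scheme and a nilpotent thickening of an $\F_2$-scheme.
A nilpotent thickening induces an equivalence on $\SH$.
It respects connectivity and effectivity, since smooth schemes lift locally.
So it suffices to treat morphisms $f:T\to B$, where $B$ is $\Spec\Z[1/2]$ or $\Spec\F_2$.
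As $f^*$ preserves $\SH_{\ge1}$ and $\SH^\eff_{\ge1}$, we need to prove the following four statements.

(a) \emph{$f^*\HW\in\SH(T)_{\le0}$.}
We have $\HW=\kw/\beta$, respectively $\HW=\kw/\alpha$.
Its value on a henselian valuation ring $V$ over $B$ is $\tau_{[0,2]}\Ls(V)$, respectively $\tau_{[0,1]}\Ls(V)$.
This is discrete by Lemma \ref{lem:gap}, since $\Ls_2$ vanishes on fields of characteristic $\ne2$.
Now apply (C1).

(b) \emph{$f^*f_0\HW\simeq f_0f^*\HW$.}
This follows from the same statement for $\kw$, i.e.\ Theorem \ref{thm:ko}.

(c) \emph{$f^*\uK^W\in\SH(T)_{\le0}$.}
The cofiber of $\uK^W\to\uK^W[\eta^{-1}]\simeq\HW$ is a filtered colimit of extensions of twists of $\uK^W/\eta$.
By (a) it suffices to show that $f^*\uK^W/\eta\in\SH(T)_{\le0}$.
Over $\Z[1/2]$ we have $\uK^W/\eta\simeq(\HZ/2)/\tau$ \cite[Lemmas 2.7 and 3.9]{Bac22}, and over $\F_2$ we have $\uK^W/\eta\simeq\HZ/2$.
By (M3) the weight $n$ value on $V$ is the discrete spectrum $H^n_{\text{\'et}}(V,\Z/2)$, respectively $\Omega^n_{\log}(V)$.
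Apply (C1) again.

(d) \emph{$f^*\HtZ\in\SH(T)^\eff_{\le0}$.}
This follows from Lemma \ref{lem:models}(2), (a), (b) and (M3).

Conversely, suppose that $E_S$ is stable under all base changes and that the locus is not open.
By Lemma \ref{lem:invert} we may assume that $E=\HW$.
The locus is constructible, so it is not stable under generization.
Hence there is a map $\Spec V\to S$, with $V$ a henselian valuation ring of mixed characteristic $(0,2)$.
Then $\HW_V$ is also stable under all base changes.
Let $i:\Spec V/2\to\Spec V$ be the inclusion and $R=\fib(\HW^+_V\to\HW_V)$.
By Lemma \ref{lem:models}(1) and the first half of the proof, $R$ vanishes over $V[1/2]$ and $i^*R\simeq\Sigma^2\HW_{V/2}$.
So $R\simeq i_*\Sigma^2\HW_{V/2}$.
Since $\HW_V\in\SH(V)_{\le0}$, \eqref{eq:stalk} gives
\[ \Ls_2(V)\simeq[S^2,R]\simeq[\1,\HW_{V/2}]. \]
The left hand side is zero by Lemma \ref{lem:gap}(1).
The right hand side contains the unit, which is non-zero in the Witt ring of the residue field.
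This is a contradiction.
\end{proof}

\subsection{}
Let $D$ be the spectrum of a discrete valuation ring of mixed characteristic $(0,2)$, with uniformizer $\pi$, closed point $i:\Spec k\to D$ and generic point $j:\Spec K\to D$.
For $a\in K^\times$, the boundary of the symbol $[a]$ is a map $\Gmp{-1}\to j_*\1\to\Sigma i_*i^!\1$.
Denote its adjoint by $\theta_a:S^{-2,-1}\to i^!\1$.
For $E\in\SH(D)$ it induces
\[ \theta_a:\Sigma^{-2,-1}i^*E\to i^!\1\wedge i^*E\to i^!E. \]
We call $E$ \emph{pure} if $\theta_\pi$ is an equivalence.
Up to a unit, $\theta_\pi$ is the usual purity transformation: both are pulled back along $\pi:D\to\A^1_\Z$ from a Thom class of the origin.
Pure spectra form a localizing subcategory which is stable under twists.

\begin{lemma}\label{lem:pure}
The spectra $\HW^+_D$ and $\uK^+_D$ are pure.
\end{lemma}
\begin{proof}
Let $\kappa$ be the function field of a smooth $k$-variety.
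Lift an open part of the variety to a smooth $D$-scheme and henselize at the point $\kappa$.
This gives a discrete valuation ring $V$ with
\[ (i^!E)_n(\kappa)\simeq\fib(E_n(V)\to E_n(V[1/\pi])). \]
By Theorem \ref{thm:kw}, Lemma \ref{lem:gap}(2) and (M2), we deduce that $i^!\kw\in\SH(k)_{\ge-1}$ and $i^!(\KW/\kw)\in\SH(k)_{\le-2}$.
Hence $\theta_\pi$ for $\kw$ is obtained by applying $\tau_{\ge-1}$ to $\theta_\pi$ for $\KW$.
The spectrum $\KO$ is pure by the absolute purity theorem of \cite{CHN}.
It follows that $\KW$, $\kw$ and $\HW^+$ are pure.

By \eqref{eq:slice}, $\uK^+$ lies in the localizing subcategory generated by the twists of $\HW^+$ and $\HZ/2$.
It remains to recall why $\HZ/2$ is pure.
It represents Bloch--Levine motivic cohomology on smooth $D$-schemes \cite{Spi}.
So the localization theorem \cite{Lev} and \cite{GL} identify the above fiber with $K^M_{n-1}(\kappa)/2$, placed in degree $-1$, and the boundary map with the tame symbol.
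The map $\theta_\pi$ sends $\{\bar u_1,\dots,\bar u_{n-1}\}$ to the boundary of $\pm\{\pi,u_1,\dots,u_{n-1}\}$, and so is an isomorphism.
\end{proof}

For $E=\HW^+$, respectively $E=\uK^+$, let $M\in\SH(\F_2)^\heartsuit$ denote $\Gmp{-1}\wedge\HW$, respectively $\Gmp{-2}\wedge\uK^W$.
In both cases $M$ is non-zero and killed by $2$.

\begin{proposition}\label{prop:ramified}
Let $E$ be $\HW^+$ or $\uK^+$.
\begin{enumerate}
\item The map $\theta_\pi$ induces $\Sigma i_*M_k\simeq\tau_{\ge1}E_D$.
\item Let $f:D'\to D$ come from an extension of discrete valuation rings with ramification index $e$.
Then $f^*\tau_{\le0}E_D\to\tau_{\le0}E_{D'}$ is an equivalence if and only if $e$ is odd.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{lem:models}(1) and Theorem \ref{thm:universal}, we have $j^*E\in\SH(K)_{\le0}$, and $i^*E$ has homotopy objects in degrees $0$ and $2$ only.
Lemma \ref{lem:pure} then gives $\tau_{\ge1}i^!E\simeq\Sigma M_k$.
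Let $E'$ be the cofiber of $\Sigma i_*M_k\to E_D$.
Both $i^!E'$ and $j^*E'$ are $0$-truncated.
The fiber sequence $i_*i^!E'\to E'\to j_*j^*E'$ shows that $E'\in\SH(D)_{\le0}$.
On the other hand $\Sigma i_*M_k\in\SH(D)_{\ge1}$ by (M1).

(2) Use primes for the data belonging to $D'$, and write $\pi=u\pi'^e$ with $u$ a unit.
In Milnor--Witt $K$-theory we have $[\pi]=[u]+\langle u\rangle e_\epsilon[\pi']$, where $e_\epsilon=\sum_{r=0}^{e-1}\langle-1\rangle^r$ \cite[\S3.1]{Mor12}.
The boundary map kills $[u]$ and is linear over the endomorphisms of $\1_{D'}$.
Over $k'$ we have $e_\epsilon=e$.
Hence the pullback of $\theta_\pi$ to $D'$ is $e\langle\bar u\rangle\theta_{\pi'}$.
By closed base change and nil-invariance, $f^*i_*M_k\simeq i'_*M_{k'}$.
Thus (1) identifies $f^*\tau_{\ge1}E_D\to\tau_{\ge1}E_{D'}$ with multiplication by $e\langle\bar u\rangle$ on $\Sigma i'_*M_{k'}\ne0$.
This is invertible for $e$ odd, and zero for $e$ even.
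\end{proof}

\begin{theorem}\label{thm:dedekind}
Let $E$ be one of the spectra \eqref{eq:four} and $f:D'\to D$ a morphism of Dedekind schemes.
Then $f^*E_D\to E_{D'}$ is an equivalence if and only if $f$ satisfies condition $(*)$ of Theorem \ref{thm:C}.
\end{theorem}
\begin{proof}
By (M1) we may assume that $f$ is a local morphism of local schemes.
If $2$ is zero or a unit on $D$, we apply Theorem \ref{thm:universal}.
So let $D$ have mixed characteristic $(0,2)$.
Proposition \ref{prop:ramified}(1) and $\eta$-periodicity give a cofiber sequence
\begin{equation}\label{eq:HWD}
\Sigma i_*\HW_k\to\HW^+_D\to\HW_D.
\end{equation}
Either $f$ factors through the closed point, or it comes from an extension of discrete valuation rings with some ramification index $e$.

In the first case, evaluate \eqref{eq:HWD} on the residue field $k'$ of $D'$.
We find that $\Ls_2(k')=W(k')\ne0$ injects into $\pi_2(f^*\HW_D)_0(k')$.
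By Theorem \ref{thm:universal} we have $\pi_2(\HW_{D'})_0(k')=0$, so base change fails for $\HW$.
If $e$ is even, it fails for $\HW$ by Proposition \ref{prop:ramified}(2).
In both cases it fails for all four spectra, by Lemma \ref{lem:invert}.

Now let $e$ be odd.
For $\HW$ the claim is Proposition \ref{prop:ramified}(2).
The functor $i_*$ preserves effective and coeffective spectra, so it commutes with $f_0$.
By Theorems \ref{thm:ko} and \ref{thm:universal}, $f^*$ therefore commutes with $f_0$ on the first two terms of \eqref{eq:HWD}, and hence on the third.
This settles $\HZW$.
It also shows that the fiber of $\HZW^+_D\to\HZW_D$ is $\Sigma i_*\HZW_k\in\SH(D)^\eff_{\ge1}$, so that Lemma \ref{lem:models}(2) applies to $D$.
We obtain
\[ f^*\uK^W_D\simeq f^*\tau_{\le0}\uK^+_D\in\SH(D')_{\le0}\quad\text{and}\quad f^*\HtZ_D\simeq\HZ\times_{\HZ/2}\HZW_{D'}\in\SH(D')^\eff_{\le0}, \]
using Proposition \ref{prop:ramified}(2) for the first statement.
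Since $f^*$ preserves $\SH_{\ge1}$ and $\SH^\eff_{\ge1}$, these spectra are $\uK^W_{D'}$ and $\HtZ_{D'}$.
\end{proof}

\section{Applications}\label{sec:app}
\subsection{}
Let $\underline W_\cdh$ be the cdh sheaf associated with the Witt groups of symmetric bilinear forms.

\begin{proposition}
On schemes of finite type over $\F_2$, the spectrum $\HW$ represents $R\Gamma_\cdh(-,\underline W_\cdh)$.
In particular $H^*_\cdh(X,\underline W_\cdh)\simeq H^*_\cdh(\A^1_X,\underline W_\cdh)$ for every such scheme $X$.
\end{proposition}
\begin{proof}
By step (a) in the proof of Theorem \ref{thm:universal}, $\HW_0$ is a discrete cdh sheaf with stalks $\Ls_0(V)$.
By Lemma \ref{lem:gs} it is the sheafification of $\Lgs_0$.
On rings, $\Lgs_0$ is the cokernel of the hyperbolic map $K_0\to GW_0$, which is the Witt group.
\end{proof}

\subsection{}
The slices of Witt theory take the same form over every base as they do over fields of characteristic $\ne2$ (see \cite{ARO}, and compare \cite[\S4]{KRO}).

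\begin{proposition}
Over every scheme and for all $q\in\Z$ we have
\[ s_q\kw\simeq\bigoplus_{n\ge0}\Sigma^{2n+q,q}\HZ/2\quad\text{and}\quad s_q\KW\simeq\bigoplus_{n\in\Z}\Sigma^{2n+q,q}\HZ/2. \]
\end{proposition}
\begin{proof}
By $\eta$-periodicity and Theorem \ref{thm:ko} we may take $q=0$ and work over $\Z$.
The spectrum $s_0\kw$ is constant by Proposition \ref{prop:wood}, and its homology is given by Lemma \ref{lem:constant}.
Every object of $D(\Z)$ is the sum of its shifted homology groups, so the first formula follows.
By \eqref{eq:slice}, $\beta:\Sigma^4s_0\kw\to s_0\kw$ is an isomorphism on homology in degrees $\ge4$.
Inverting $\beta$ gives the second formula.
\end{proof}

\begin{thebibliography}{EHKSY20}

\bibitem[AR{\O}20]{ARO}
A.~Ananyevskiy, O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, On very effective hermitian $K$-theory, Math. Z. \textbf{294} (2020), 1021--1034.

\bibitem[Bac17]{Bac17}
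T.~Bachmann, The generalized slices of Hermitian $K$-theory, J. Topol. \textbf{10} (2017), 1124--1144.

\bibitem[Bac22a]{Bac22}
T.~Bachmann, $\eta$-periodic motivic stable homotopy theory over Dedekind domains, J. Topol. \textbf{15} (2022), arXiv:2006.02086.

\bibitem[Bac22b]{Bac-veff}
T.~Bachmann, The very effective covers of KO and KGL over Dedekind schemes, arXiv:2201.02786.

\bibitem[BEM25]{BEM}
T.~Bachmann, E.~Elmanto and M.~Morrow, $\A^1$-invariant motivic cohomology of schemes, arXiv:2508.09915.

\bibitem[BH21]{BH}
T.~Bachmann and M.~Hoyois, Norms in motivic homotopy theory, Ast\'erisque \textbf{425} (2021).

\bibitem[Ber26]{Ber}
G.~Bertizzolo, On the Morel structure conjecture, arXiv:2607.08905.

\bibitem[CDH$^+$II]{CDH2}
B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, Hermitian $K$-theory for stable $\infty$-categories II: Cobordism categories and additivity, arXiv:2009.07224.

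\bibitem[CDH$^+$III]{CDH3}
B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, Hermitian $K$-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings, arXiv:2009.07225.

\bibitem[CHN24]{CHN}
B.~Calm\`es, Y.~Harpaz and D.~Nardin, A motivic spectrum representing hermitian $K$-theory, arXiv:2402.15136.

\bibitem[D\'eg23]{Deg}
F.~D\'eglise, Notes on Milnor--Witt $K$-theory, arXiv:2305.18609.

\bibitem[EHIK21a]{EHIK1}
E.~Elmanto, M.~Hoyois, R.~Iwasa and S.~Kelly, Cdh descent, cdarc descent, and Milnor excision, Math. Ann. \textbf{379} (2021), arXiv:2002.11647.

\bibitem[EHIK21b]{EHIK2}
E.~Elmanto, M.~Hoyois, R.~Iwasa and S.~Kelly, Milnor excision for motivic spectra, J. Reine Angew. Math. \textbf{779} (2021).

\bibitem[EHKSY20]{EHKSY}
E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, Modules over algebraic cobordism, Forum Math. Pi \textbf{8} (2020).

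\bibitem[GL00]{GL}
T.~Geisser and M.~Levine, The $K$-theory of fields in characteristic $p$, Invent. Math. \textbf{139} (2000), 459--493.

\bibitem[Gla89]{Gla}
S.~Glaz, Commutative coherent rings, Lecture Notes in Mathematics 1371, Springer, 1989.

\bibitem[HS21]{HS}
F.~Hebestreit and W.~Steimle, Stable moduli spaces of hermitian forms, arXiv:2103.13911.

\bibitem[Kat82]{Kat}
K.~Kato, Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two, Invent. Math. \textbf{66} (1982), 493--510.

\bibitem[Kha24]{Kha}
A.~A.~Khan, The cdh-local motivic homotopy category, J. Pure Appl. Algebra \textbf{228} (2024).

\bibitem[KR{\O}25]{KRO}
H.~Kolderup, O.~R\"ondigs and P.~A.~{\O}stv{\ae}r, Hermitian $K$-theory and Milnor--Witt motivic cohomology over $\Z$, arXiv:2509.16404.

\bibitem[Lev01]{Lev}
M.~Levine, Techniques of localization in the theory of algebraic cycles, J. Algebraic Geom. \textbf{10} (2001), 299--363.

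\bibitem[Mor05]{Mor05}
F.~Morel, The stable $\A^1$-connectivity theorems, $K$-Theory \textbf{35} (2005), 1--68.

\bibitem[Mor12]{Mor12}
F.~Morel, $\A^1$-algebraic topology over a field, Lecture Notes in Mathematics 2052, Springer, 2012.

\bibitem[R\"on26]{Ron}
O.~R\"ondigs, The zeroth stable homotopy groups of motivic spheres over the integers, arXiv:2610.03069.

\bibitem[Sch25]{Sch}
M.~Schlichting, Symmetric versus genuine symmetric forms in Hermitian $K$-theory, arXiv:2503.14288.

\bibitem[Spi18]{Spi}
M.~Spitzweck, A commutative $\P^1$-spectrum representing motivic cohomology over Dedekind domains, M\'em. Soc. Math. Fr. \textbf{157} (2018).

\end{thebibliography}
\end{document}
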